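\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\law}{law}

\begin{document}
\title[Dissipation time thresholds for Cahn--Hilliard]{Sharp dissipation time thresholds for the advective Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Feng, Iyer and Thiffeault proved that a flow with a small enough dissipation time homogenizes a two-dimensional Cahn--Hilliard mixture. We show that the threshold can be taken independent of the initial data, and that its optimal order is $\gamma^{4/3}|\ln\gamma|^{-1/3}$, where $\sqrt\gamma$ is the Cahn number. In three dimensions their criterion carries the extra factor $(1+\norm{\nabla u}_{L^\infty})^{1/2}$. We lower the exponent to $1/12$, again uniformly in the data, and prove that the factor cannot be dropped: smooth time-periodic flows with arbitrarily small dissipation time can fail to homogenize the mixture. The examples rest on a controllability theorem, by which every compact contraction of mean-zero $L^2$ is a limit of solution operators of the advection-hyperdiffusion equation.
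\end{abstract}
\maketitle

\section{Introduction}

A quenched binary mixture tends to demix, and stirring works against this. Both effects are present in the advective Cahn--Hilliard equation
\begin{equation}\label{e:ach}
\partial_t c+u\cdot\nabla c+\gamma\Delta^2c=\Delta(c^3-c),
\end{equation}
which we consider on $\T^d=\R^d/\mathbb Z^d$ with $d\in\{2,3\}$. Here $c$ is the concentration difference between the phases, $\gamma>0$, and $u\in L^\infty((0,\infty);W^{1,\infty}(\T^d))$ is divergence free. Each $c_0\in H^2$ launches a unique global strong solution $c\in L^2_{\rm loc}H^4\cap H^1_{\rm loc}L^2$ (see \cite{EZ} and \cite[Section 2]{FFIT}), and its mean $\bar c$ is conserved. When $u=0$ and $4\pi^2\gamma<1-3\bar c^2$, the homogeneous state $\bar c$ is unstable.

Simulations show that vigorous stirring restores the homogeneous state \cite{ONT}. Feng, Feng, Iyer and Thiffeault \cite{FFIT} proved this under a smallness condition on the dissipation time of $u$, in the spirit of \cite{CKRZ,IXZ}. Later work has produced more flows with small dissipation time \cite{FX}, and has treated shear flows, which homogenize only in some directions \cite{FFMX,FFHMQ}. To our knowledge the criterion of \cite{FFIT} has not been improved; it is quoted unchanged in \cite{FX,FFHMQ}. In this paper we find its optimal form in two dimensions. In three dimensions we improve it, and show that no criterion involving the dissipation time alone can hold.

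\subsection{Decay uniformly in the initial data}

We write $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ for the norm and inner product of $L^2(\T^d)$. A dot, as in $\dot L^2$, indicates mean-zero functions.

\begin{definition}
Let $\mathcal S^{u,\gamma}_{s,t}$ be the solution operator, from time $s$ to time $t$, of
\begin{equation}\label{e:lin}
\partial_t\psi+u\cdot\nabla\psi+\gamma\Delta^2\psi=0 .
\end{equation}
The \emph{dissipation time} $\tau_2^*(u,\gamma)$ is the least $t$ such that $\norm{\mathcal S^{u,\gamma}_{s,s+t}}_{\dot L^2\to\dot L^2}\le\frac12$ for every $s\ge0$.
\end{definition}

Given $\beta>1$ and $\mu>0$, the main theorem of \cite{FFIT} states that
\begin{equation}\label{e:decay}
\norm{c(t)-\bar c}\le\beta e^{-\mu t}\norm{c_0-\bar c}\qquad\text{for all }t\ge0,
\end{equation}
provided $\tau_2^*<T_0$ when $d=2$, and $(1+\norm{\nabla u}_{L^\infty})^{1/2}\tau_2^*<T_1$ when $d=3$. The thresholds obtained there tend to zero as $\norm{c_0-\bar c}$ or $|\bar c|$ grows. For small $\gamma$ they have order $\gamma^2$ and $\gamma^{7/2}$ respectively. Our first result strengthens both parts.

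\begin{theorem}\label{t:decay}
There is an absolute constant $\kappa>0$ with the following property. Let $\gamma>0$ and $\mu\ge\max\{2,\gamma,\gamma^{-3/4}\}$, and put
\[
\Lambda(u)=\ln\mu\quad\text{if }d=2,\qquad
\Lambda(u)=\Bigl(1+\frac{\norm{\nabla u}_{L^\infty}}{\gamma}\Bigr)^{1/4}\quad\text{if }d=3 .
\]
If $\tau=\tau_2^*(u,\gamma)$ satisfies
\begin{equation}\label{e:threshold}
\tau\le\kappa\Bigl(\frac{\gamma}{\mu^4\Lambda(u)}\Bigr)^{1/3},
\end{equation}
then \eqref{e:decay} holds for every $c_0\in H^2(\T^d)$, with $\beta=e^{2(\mu+1/\gamma)\tau}\le2$.
\end{theorem}

\begin{remark}
Since $\beta\to1$ as $\tau\to0$, any prescribed $\beta>1$ and $\mu>0$ are reached with a threshold that depends only on $\beta,\mu,\gamma$. For $\gamma\le1/3$, the choice $\mu=\gamma^{-3/4}$ shows that all solutions homogenize if
\[
\tau_2^*\le\kappa\gamma^{4/3}|\ln\gamma|^{-1/3}\quad(d=2),\qquad
(\gamma+\norm{\nabla u}_{L^\infty})^{1/12}\tau_2^*\le\kappa\gamma^{17/12}\quad(d=3).
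\]
\end{remark}

We deduce Theorem~\ref{t:decay} from a statement in which the flow may be sped up.

\begin{proposition}\label{p:fast}
There is an absolute constant $\kappa_0\in(0,\frac14]$ with the following property. Let $\gamma,\mu$ be as above, $A\ge1$, $u(t,x)=Av(At,x)$ and $\tau=\tau_2^*(v,\gamma)$. If
\begin{equation}\label{e:fast}
(\mu+1/\gamma)\tau\le\kappa_0\qquad\text{and}\qquad\Lambda(v)\mu^4\tau^3\le\kappa_0A^4\gamma,
\end{equation}
then \eqref{e:decay} holds for every $c_0\in H^2(\T^d)$, with $\beta=e^{2(\mu+1/\gamma)\tau}$.
\end{proposition}

The second condition holds for all large $A$. Thus, for $\gamma\le1/3$ and in either dimension, every flow with $\tau_2^*(v,\gamma)\le\kappa_0\gamma/2$ homogenizes all data once it is run fast enough. In three dimensions \cite{FFIT} obtains decay for accelerated flows that are strongly mixing at rate $o(1/t)$. Proposition~\ref{p:fast} needs no mixing. In particular it applies to steady flows with small dissipation time, such as the cellular flows of \cite{FX}, for which the three-dimensional case was left open there.

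\subsection{Flows with small dissipation time that do not homogenize}

It is natural to hope that $\nabla u$ can be removed from the three-dimensional criterion, and that the two-dimensional threshold can be raised to $\gamma$, the time scale of the linear instability. Both statements are false.

\begin{theorem}\label{t:persist}
Let $c_0\in H^2(\T^d)$ be nonconstant, with $3\bar c^2<1$.
\begin{enumerate}
\item Let $d=3$ and $4\pi^2\gamma<1-3\bar c^2$. There is $b>0$ such that for every $\eps>0$ some smooth, time-periodic, divergence-free $u$ satisfies $\tau_2^*(u,\gamma)\le\eps$ and
\begin{equation}\label{e:persist}
\norm{c(t)-\bar c}\ge b/2\qquad\text{for all }t\ge0 .
\end{equation}
\item Let $d=2$. There are $b,K,\gamma_0>0$, depending only on $\bar c$ and $\norm{c_0-\bar c}$, such that for every $\gamma\le\gamma_0$ some smooth, time-periodic, divergence-free $u$ satisfies $\tau_2^*(u,\gamma)\le K\gamma^{4/3}|\ln\gamma|^{-1/3}$ and \eqref{e:persist}.
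\end{enumerate}
\end{theorem}

In two dimensions the dependence of \eqref{e:threshold} on $\mu$ is also optimal.

\begin{proposition}\label{p:rate}
Let $d=2$. There are absolute constants $K,\gamma_0>0$ such that, whenever $\gamma\le\gamma_0$ and $\mu\ge\gamma^{-3/4}$, estimate \eqref{e:decay} with $\beta=2$ fails for some smooth $c_0$ and some smooth divergence-free $u$ with $\tau_2^*(u,\gamma)\le K(\gamma/(\mu^4\ln\mu))^{1/3}$.
\end{proposition}

The mechanism is that the cubic term can protect a solution by damping too strongly. Suppose that a mode $h$ is being rotated into a mode $w$ which hyperdiffusion damps at a comparable rate. Solutions of \eqref{e:lin} then decay. If the cubic term damps $w$ much faster, the rotation stalls, and the solution of \eqref{e:ach} stays near $h$. This is the Zeno effect \cite{MS}, used as in interaction-free measurement \cite{KWHZK}. For a bump of width $R$ and unit $L^2$ norm, the ratio of linear to cubic damping is $\gamma R^{d-2}$. It can be made arbitrarily small when $d=3$, but not when $d=2$.

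We do not know the optimal power of $\norm{\nabla u}_{L^\infty}$ in three dimensions, nor whether the dissipation time alone suffices for steady flows. Our examples are time dependent, and the construction gives no bound on their size.

\subsection{Solution operators of the advection-hyperdiffusion equation}

To run this mechanism we must move variance between prescribed modes with almost no loss. With ordinary diffusion the maximum principle forbids this. With hyperdiffusion there is no obstruction other than the $L^2$ norm.

\begin{theorem}\label{t:univ}
Let $\gamma,\rho,\eta>0$ and $\bar c\in\R$, and let $L$ be a finite-rank linear contraction of $\dot L^2(\T^d)$. There are $T\in(0,\eta)$ and a divergence-free $u\in C_c^\infty((0,T)\times\T^d)$ such that
\[
\norm{\mathcal S^{u,\gamma}_{0,T}-L}_{\dot L^2\to\dot L^2}\le\eta
\qquad\text{and}\qquad
\norm{c(T)-\bar c-L(c_0-\bar c)}\le\eta
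\]
for every solution of \eqref{e:ach} with mean $\bar c$ and $\norm{c_0-\bar c}\le\rho$.
\end{theorem}

Hence the norm closure of the operators $\mathcal S^{u,\gamma}_{0,T}$, $T>0$, is exactly the set of compact contractions of $\dot L^2$. The proof starts from the fact that only quadratic functions $F$ make $\int F(\psi)$ decrease along all solutions of $\partial_t\psi=-\partial_x^4\psi$. This is a relative of the theorem of Langer and Maz'ya \cite{LM} that higher-order operators do not generate $L^p$ contractions for $p\ne2$. The Hahn--Banach theorem then converts the absence of monotone quantities into controllability, an idea familiar from resource theories \cite{Fritz}.

\subsection{Plan of the paper}

Section~\ref{s:decay} contains the proofs of Theorem~\ref{t:decay} and Proposition~\ref{p:fast}. In Section~\ref{s:persist} we derive Theorem~\ref{t:persist} and Proposition~\ref{p:rate} from Theorem~\ref{t:univ}, which is proved in Section~\ref{s:univ}. An appendix proves a standard rearrangement lemma.

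\section{Decay uniformly in the initial data}\label{s:decay}

Throughout the paper $\theta=c-\bar c$. In this section $C$ denotes absolute constants. As in \cite{FFIT}, we compare \eqref{e:ach} with the linear equation on time intervals where little energy is dissipated. The differences are that we keep the dissipation supplied by the cubic term, and that we compare by duality, which puts a derivative on the linear solution. The core is the following one-step estimate.

\begin{lemma}\label{l:step}
If $\kappa_0$ is small enough, \eqref{e:fast} holds and $T=\tau/A$, then
\[
\norm{\theta(t_0+2T)}\le e^{-2\mu T}\norm{\theta(t_0)}\qquad\text{for every }t_0\ge0 .
\]
\end{lemma}

Its proof uses the next lemma, which also controls intermediate times.

\begin{lemma}\label{l:energy}
Let $Q(t)=1+\norm{c(t)}^2$. For $0\le s\le t$ we have
\begin{gather}
\norm{\theta(t)}\le e^{(t-s)/(4\gamma)}\norm{\theta(s)},\label{e:growth}\\
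\partial_t\norm\theta^2+\gamma\norm{\Delta\theta}^2+\norm{\nabla(c^2)}^2\le\frac{C\norm\theta^2}{\gamma Q},\label{e:energy}\\
\norm{\nabla(c^2)}\ge\norm c\,\norm\theta.\label{e:poincare}
\end{gather}
\end{lemma}

We first show how the decay estimates follow.

\begin{proof}[Proof of Proposition~\ref{p:fast} and Theorem~\ref{t:decay}]
For $2nT\le t\le2(n+1)T$, Lemma~\ref{l:step} and \eqref{e:growth} give
\[
\norm{\theta(t)}\le e^{T/(2\gamma)-2n\mu T}\norm{\theta(0)}\le e^{2(\mu+1/\gamma)\tau}e^{-\mu t}\norm{\theta(0)},
\]
which is the proposition. For the theorem take $A=1$ and $\kappa=\kappa_0/4$. The second condition in \eqref{e:fast} follows from \eqref{e:threshold}. Since $\Lambda\ge\ln2$, $\mu\ge\gamma$ and $\gamma^2\mu^4\ge1$, we also get $\mu\tau\le2\kappa$ and $\tau/\gamma\le2\kappa$, which gives the first.
\end{proof}

\subsection{Energy estimates (Lemma~\ref{l:energy})}

\begin{proof}[Proof of Lemma~\ref{l:energy}]
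Testing \eqref{e:ach} with $\theta$ gives
\begin{equation}\label{e:identity}
\partial_t\norm\theta^2+2\gamma\norm{\Delta\theta}^2+6\norm{c\nabla c}^2=2\norm{\nabla c}^2 .
\end{equation}
As $\norm{\nabla c}^2\le\norm\theta\norm{\Delta\theta}$, we get $\partial_t\norm\theta^2\le\norm\theta^2/(2\gamma)$, and hence \eqref{e:growth}.

Let $G(y)=\int_0^y(1-s^2)_+\,ds$. Then
\[
\norm{\nabla c}^2\le\norm{c\nabla c}^2+\int G'(c)|\nabla c|^2=\norm{c\nabla c}^2-\ip{G(c)-G(\bar c),\Delta\theta}.
\]
The function $G$ is Lipschitz, and constant on each of the half-lines $\pm[1,\infty)$. So $|G(y)-G(\bar c)|\le C\min\{1,|y-\bar c|/(1+|\bar c|)\}$. Since $Q=1+\bar c^2+\norm\theta^2$, this yields $\norm{G(c)-G(\bar c)}^2\le C\norm\theta^2/Q$. Now \eqref{e:energy} follows from \eqref{e:identity} and Young's inequality.

Finally, choose $p\in\R$ so that $p|p|$ is the mean of $c|c|$. Pointwise,
\[
\bigl(c|c|-p|p|\bigr)^2\ge\tfrac14(c-p)^2(|c|+|p|)^2\ge\tfrac18(c-p)^2\bigl((c-p)^2+p^2\bigr).
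\]
Poincar\'e's and Jensen's inequalities then give
\[
\norm{\nabla(c^2)}^2=\norm{\nabla(c|c|)}^2\ge\tfrac{\pi^2}{2}\norm{c-p}^2\bigl(\norm{c-p}^2+p^2\bigr)\ge\tfrac{\pi^2}{4}\norm\theta^2\norm c^2 .\qedhere
\]
\end{proof}

\subsection{Variance decay (Lemma~\ref{l:step})}

The dimension enters through a weighted estimate. Its two-dimensional case uses the frequency splitting of Brezis and Gallou\"et \cite{BG}.

\begin{lemma}\label{l:weight}
Let $0\le g\in H^1$ have mean $\bar g$, and let $\phi\in H^2$ with $\norm\phi\le1$. If $d=2$ and $\lambda\ge2$, then
\[
\int g|\nabla\phi|^2\le\bigl(\bar g+C\sqrt{\ln\lambda}\,\norm{\nabla g}\bigr)\norm{\Delta\phi}+\frac C\lambda\,\bar g^{1/2}\norm{\nabla g}^{1/2}\norm{\Delta\phi}^{3/2}.
\]
If $d=3$, then
\[
\int g|\nabla\phi|^2\le\bigl(\bar g+C\norm{\nabla\phi}^{1/2}\norm{\nabla g}\bigr)\norm{\Delta\phi}.
\]
\end{lemma}

\begin{proof}
Note that $\norm{\nabla\phi}^2\le\norm{\Delta\phi}$. We may assume that $g$ is nonconstant. For $d=2$ put $N^2=\norm{\nabla g}/\bar g$. Since $|\hat g|\le\bar g$, and by the Cauchy--Schwarz inequality,
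\[
\sum_{0<|k|\le N}|\hat g(k)|\le CN^2\bar g=C\norm{\nabla g},\qquad
\sum_{N<|k|\le\lambda N}|\hat g(k)|\le C\sqrt{\ln\lambda}\,\norm{\nabla g}.
\]
The part of $g$ with $|k|>\lambda N$ has $L^2$ norm at most $\norm{\nabla g}/(\lambda N)$. We pair it with $\norm{\nabla\phi}_{L^4}^2\le C\norm{\nabla\phi}\norm{\Delta\phi}\le C\norm{\Delta\phi}^{3/2}$.

For $d=3$ we use $\norm{g-\bar g}_{L^6}\le C\norm{\nabla g}$ together with
\[
\norm{\nabla\phi}_{L^{12/5}}^2\le C\norm{\nabla\phi}^{3/2}\norm{\Delta\phi}^{1/2}\le C\norm{\nabla\phi}^{1/2}\norm{\Delta\phi}.\qedhere
\]
\end{proof}

We also need a crude lower bound on the dissipation time (compare \cite[Section 1.1]{FFIT}):
\begin{equation}\label{e:lower}
1/\tau_2^*(v,\gamma)\le C(\gamma+\norm{\nabla v}_{L^\infty}).
\end{equation}
To prove it, let $a=\norm{\nabla v}_{L^\infty}$ and $\tau=\tau_2^*(v,\gamma)$. Solutions of \eqref{e:lin} with drift $v$ satisfy
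\begin{equation}\label{e:H1}
\partial_t\norm{\nabla\psi}^2+2\gamma\norm{\nabla\Delta\psi}^2\le2a\norm{\nabla\psi}^2 .
\end{equation}
For $\psi(0)=\sqrt2\cos2\pi x_1$ this gives $\norm{\nabla\psi(t)}^2+2\gamma\int_0^t\norm{\nabla\Delta\psi}^2\le4\pi^2e^{2at}$. Therefore
\[
\tfrac34\le2\gamma\int_0^\tau\norm{\Delta\psi}^2\le2\gamma\int_0^\tau\norm{\nabla\psi}\norm{\nabla\Delta\psi}\le4\pi^2e^{2a\tau}\sqrt{2\gamma\tau},
\]
which implies \eqref{e:lower}.

\begin{proof}[Proof of Lemma~\ref{l:step}]
Take $t_0=0$, and write $B=\norm{\theta(0)}$, $Q=Q(0)$, $g=c^2$ and $\Lambda=\Lambda(v)$. Suppose for contradiction that $\norm{\theta(2T)}>e^{-2\mu T}B$. If $\kappa_0$ is small, then \eqref{e:growth} and \eqref{e:fast} show that $0.9B\le\norm{\theta(t)}\le1.1B$ on $[0,2T]$. In particular $Q/2\le Q(t)\le2Q$ there. Integrating \eqref{e:energy}, we find
\begin{equation}\label{e:diss}
\int_0^{2T}\bigl(\gamma\norm{\Delta\theta}^2+\norm{\nabla g}^2\bigr)\,dt\le C\nu TB^2,\qquad\text{where }\nu=\mu+\frac1{\gamma Q}.
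\end{equation}
Note that $\nu\tau\le\kappa_0$. By \eqref{e:poincare} and \eqref{e:diss} we have $Q-1\le C\nu$. Since $1/\gamma\le\mu^{4/3}$ and $\mu\ge2$, it follows that
\begin{equation}\label{e:Q}
Q\le C\mu,\qquad\nu Q\le C\mu^2,\qquad\nu^3Q\le C\mu^4 .
\end{equation}

Use \eqref{e:diss} to pick $t_1\in[T,2T]$ with $\gamma\norm{\Delta\theta(t_1)}^2\le C\nu B^2$. Put $\gamma'=A\gamma$, so that $\tau_2^*(u,\gamma')=T$ by rescaling time. On $[0,t_1]$ let $\phi$ solve the adjoint problem
\[
-\partial_t\phi-u\cdot\nabla\phi+\gamma'\Delta^2\phi=0,\qquad\phi(t_1)=\theta(t_1)/\norm{\theta(t_1)}.
\]
Then $\norm\phi\le1$, $\gamma'\int_0^{t_1}\norm{\Delta\phi}^2\le1$ and $\norm{\phi(0)}\le\frac12$. Differentiating $\ip{\theta,\phi}$ gives
\begin{align*}
0.4B&\le\norm{\theta(t_1)}-\ip{\theta(0),\phi(0)}\\
&=\int_0^{t_1}\Bigl((\gamma'-\gamma)\ip{\Delta\theta,\Delta\phi}-\ip{\theta,\Delta\phi}-3\ip{c^2\nabla c,\nabla\phi}\Bigr)dt .
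\end{align*}
We have $c^2|\nabla c|=\frac12g^{1/2}|\nabla g|$. So the Cauchy--Schwarz inequality and \eqref{e:diss} yield
\begin{equation}\label{e:contra}
0.4\le C\bigl((\nu\tau)^{1/2}+(\tau/\gamma)^{1/2}+(\nu TI)^{1/2}\bigr),\qquad I=\int_0^{t_1}\!\!\int g|\nabla\phi|^2 .
\end{equation}

We claim that
\begin{equation}\label{e:I}
I\le C\bigl(Q(T/\gamma')^{1/2}+(\Lambda\nu TQ/\gamma')^{1/2}+1\bigr).
\end{equation}
When $d=2$, apply Lemma~\ref{l:weight} with $\lambda=\mu^2$, and integrate in time using H\"older's inequality, \eqref{e:diss}, $\bar g\le2Q$ and $B^2\le Q$. The first term of the lemma gives the first two terms of \eqref{e:I}. The last term contributes at most
\[
C\mu^{-2}Q^{1/2}(\nu TQ)^{1/4}(\gamma')^{-3/4}\le C\mu^{-2}(Q/\gamma)^{3/4}\le C .
\]
When $d=3$, the same integration gives \eqref{e:I} once we know that $\norm{\nabla\phi}\le C\Lambda$ on $[0,t_1]$. At time $t_1$, the bound $\nu\le1/\tau$ and \eqref{e:lower} give
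\[
\norm{\nabla\phi(t_1)}^4\le\norm{\Delta\phi(t_1)}^2\le C\nu/\gamma\le C\Lambda^4 .
\]
Interpolation gives $\norm{\nabla\Delta\phi}\ge\norm{\nabla\phi}^3$, so as in \eqref{e:H1},
\[
-\partial_t\norm{\nabla\phi}^2\le2A\norm{\nabla\phi}^2\bigl(\norm{\nabla v}_{L^\infty}-\gamma\norm{\nabla\phi}^4\bigr).
\]
The right side is negative when $\norm{\nabla\phi}>\Lambda$. The bound therefore propagates backward in time, and \eqref{e:I} is proved.

Since $T^3/\gamma'=\tau^3/(A^4\gamma)$, estimates \eqref{e:Q}, \eqref{e:I} and \eqref{e:fast} give
\[
\nu TI\le C\Bigl(\frac{\Lambda\mu^4\tau^3}{A^4\gamma}\Bigr)^{1/2}+C\nu T\le C\kappa_0^{1/2}.
\]
Now \eqref{e:contra} reads $0.4\le C\kappa_0^{1/4}$, which is false for small $\kappa_0$.
\end{proof}

\section{Flows that do not homogenize}\label{s:persist}

Fix $\gamma$ and $\bar c$. We treat \eqref{e:lin} and \eqref{e:ach} together as the cases $\sigma=0$ and $\sigma=1$ of
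\begin{equation}\label{e:sigma}
\partial_t\theta+u\cdot\nabla\theta=\mathcal N_\sigma(\theta):=-\gamma\Delta^2\theta+\sigma\Delta\bigl((\bar c+\theta)^3-\theta\bigr).
\end{equation}
The bound \eqref{e:growth} holds in both cases. A \emph{protocol} of duration $T$ is a divergence-free $u\in C_c^\infty((0,T)\times\T^d)$. We write $\Theta^\sigma f$ for the solution of \eqref{e:sigma} at time $T$ with data $f\in\dot H^2$. Protocols can be concatenated, and to \emph{rest} is to use $u=0$.

\begin{definition}
Let $M^0,M^1\colon\dot L^2\to\dot L^2$ be Lipschitz on bounded sets. The pair $(M^\sigma)$ is \emph{realizable in time} $T\ge0$ if for all $\rho,\eta>0$ some protocol, of duration within $\eta$ of $T$, satisfies $\norm{\Theta^\sigma f-M^\sigma f}\le\eta$ for $\sigma=0,1$ and all $f\in\dot H^2$ with $\norm f\le\rho$.
\end{definition}

Compositions of realizable pairs are realizable, and the times add. Theorem~\ref{t:univ} says that $(L,L)$ is realizable in time $0$ for each finite-rank contraction $L$. Our first lemma deduces that Galerkin truncations are realizable, even with an arbitrary rotation added.

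\begin{lemma}\label{l:galerkin}
Let $V\subset\dot C^\infty$ be a finite-dimensional space, $P$ the orthogonal projection onto $V$, and $J\colon V\to V$ skew-symmetric. Let $\Phi^\sigma_t$ be the flow on $V$ of
\begin{equation}\label{e:ode}
\dot z=Jz+P\mathcal N_\sigma(z).
\end{equation}
Then $(\Phi_T^\sigma\circ P)$ is realizable in time $T$ for every $T>0$.
\end{lemma}

The second lemma provides a two-mode system that distinguishes $\sigma=0$ from $\sigma=1$.

\begin{lemma}\label{l:zeno}
Let $0<b<\rho$ and $0<\delta\le\frac14$. There is a constant $K_0$, depending only on $\rho/b$, for which the following holds. If $d=2$, assume that
\begin{equation}\label{e:delta}
\gamma_*:=\gamma/b^2\le\tfrac18\qquad\text{and}\qquad\delta\ge K_0\bigl(\gamma_*/|\ln\gamma_*|\bigr)^{1/3}.
\end{equation}
If $d=3$, assume nothing more. Then there are $V$, $J$, a unit vector $h\in V$ and a time $T>0$, which can be taken as small as we wish, such that
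\[
|\ip{\Phi^0_Th,h}|\le\delta\qquad\text{and}\qquad|\ip{\Phi^1_T(yh),h}-y|\le\delta b\quad\text{for all }y\in[b,\rho].
\]
\end{lemma}

We prove these lemmas after using them to build the flows.

\subsection{Construction of the flows}

Let $k\ge1$ be an integer, $q=4\pi^2k^2$ and $e=\sqrt2\cos2\pi kx_1$. On the span of $e$, with $J=0$, equation \eqref{e:ode} is a linear contraction when $\sigma=0$. When $\sigma=1$ the coefficient $y$ of $e$ solves
\begin{equation}\label{e:scalar}
\dot y=q\bigl(1-3\bar c^2-\gamma q-\tfrac32y^2\bigr)y .
\end{equation}
Denote the flow of \eqref{e:scalar} by $Y_t$.

\begin{lemma}\label{l:cycle}
Let $b,\rho,\delta$ be as in Lemma~\ref{l:zeno}, let $a\in\dot L^2$ be a unit vector, and let $t>0$. There is a smooth divergence-free $u$, periodic in time with period $\mathcal T\in[t/2,2t]$, such that $\tau_2^*(u,\gamma)\le4t$ and the following holds. If a solution of \eqref{e:ach} with mean $\bar c$ satisfies $\norm{\theta(j\mathcal T)}\le\rho$ and $y:=Y_t(\ip{\theta(j\mathcal T),a})\in[b,\rho]$ for some integer $j\ge0$, then
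\[
\norm{\theta((j+1)\mathcal T)-ya}\le2\delta b .
\]
\end{lemma}

\begin{proof}
Take $V,J,h$ and $T\le t/2$ from Lemma~\ref{l:zeno}. Compose five realizable pairs, in this order:
\begin{enumerate}
\item the map $f\mapsto\ip{f,a}e$;
\item the Galerkin flow on the span of $e$, for time $t$;
\item the map $f\mapsto\ip{f,e}h$;
\item the Galerkin flow on $V$, for time $T$;
\item the map $f\mapsto\ip{f,h}a$.
\end{enumerate}
The composite $M^0$ is linear with norm at most $\frac14$. Also $\norm{M^1f-ya}\le\delta b$ whenever $y=Y_t(\ip{f,a})\in[b,\rho]$. Realize this pair on the ball of radius $\max\{1,\rho\}$ with $\eta=\min\{\delta b,\frac14,\frac t2\}$, and repeat the protocol periodically. This gives the estimate on $\theta$, and also $\norm{\mathcal S^{u,\gamma}_{0,\mathcal T}}_{\dot L^2\to\dot L^2}\le\frac12$. Every interval of length $2\mathcal T$ contains a full period, so $\tau_2^*\le2\mathcal T\le4t$.
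\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:persist}]
If $d=3$, let $k=1$ and $\omega=1-3\bar c^2-\gamma q$. If $d=2$, let $\omega=(1-3\bar c^2)/2$ and, for $\gamma$ small, choose $k$ with $\omega/4\le\gamma q\le\omega$. In both cases $0<\omega\le1-3\bar c^2-\gamma q\le1$. Put
\[
B=\norm{\theta(0)},\qquad a=\theta(0)/B,\qquad b=\min\{B,\sqrt\omega/4\},\qquad\rho=\max\{B,2\}.
\]
The right side of \eqref{e:scalar} is at least $q\omega b/2$ on $[b,2b]$, and at most $-q\omega b/2$ on $[\rho-b,\rho]$. So for $\delta\le\frac14$ and $t=4\delta/(q\omega)$ we have
\[
Y_t([b,\rho])\subset[b+2\delta b,\ \rho-2\delta b].
\]
For the flow of Lemma~\ref{l:cycle}, the set $\{f:\norm f\le\rho,\ \ip{f,a}\ge b\}$ is therefore invariant under the period map. It contains $\theta(0)$, so $\norm{\theta(j\mathcal T)}\ge b$ for all $j$. If $t\le\gamma$, then \eqref{e:growth}, applied from a given time to the end of its period, gives \eqref{e:persist}.

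When $d=3$ we may take $\delta$, and hence $\tau_2^*\le4t$, as small as we like. When $d=2$ we take equality in the second part of \eqref{e:delta}. Then $t\le16\gamma\delta/\omega^2\le K\gamma^{4/3}|\ln\gamma|^{-1/3}/4$, and the requirements $\gamma_*\le\frac18$, $\delta\le\frac14$ and $t\le\gamma$ hold for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rate}]
Let $\eps>0$ be an absolute constant to be chosen. Take $\bar c=0$, $k=1$, $a=e$, $b^2=\eps\mu$, $\rho=3b$ and $c_0=2ba$. Define $\delta$ by equality in \eqref{e:delta}. If $\gamma_0$ is small in terms of $\eps$, then $b\ge1$, $\gamma_*\le1/\mu$, and $\delta$ is as small as we need. Use Lemma~\ref{l:cycle} with $t=\delta/b^2$. Then $\tau_2^*\le4K_0\eps^{-4/3}(\gamma/(\mu^4\ln\mu))^{1/3}$.

On $[b,3b]$ the right side of \eqref{e:scalar} has size at most $Cb^3$, with $C$ absolute. Put $C_1=C+2$. By induction, $\norm{\theta(j\mathcal T)-2ba}\le C_1j\delta b$ as long as $C_1j\delta\le1$. For the last such $j$ we have $\norm{\theta(j\mathcal T)}\ge\frac12\norm{c_0}$ and $j\mathcal T\ge1/(4C_1\eps\mu)$. With $\eps=1/(8C_1)$ this violates \eqref{e:decay}, because $2e^{-2}<\frac12$.
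\end{proof}

\subsection{Galerkin truncations (Lemma~\ref{l:galerkin})}

We need a stability estimate, which is used again in Section~\ref{s:univ}. The treatment of the cubic term follows that of the porous medium equation in \cite{KSZ}.

\begin{lemma}\label{l:rel}
Let $\theta$ solve \eqref{e:sigma}, and let $\psi$ be a smooth mean-zero solution of $\partial_t\psi+u\cdot\nabla\psi+\tilde\gamma\Delta^2\psi=0$, where $\tilde\gamma\in\{0,\gamma\}$. Then $r=\theta-\psi$ satisfies
\[
\partial_t\norm r^2+\gamma\norm{\Delta r}^2\le2(\gamma-\tilde\gamma)\norm{\Delta\psi}^2+\tfrac32\norm{\bar c+\theta}^2\norm{\nabla\psi}_{L^\infty}^2+\tfrac2\gamma\norm\theta^2 .
\]
\end{lemma}

\begin{proof}
With $c=\bar c+\theta$ we have
\[
\tfrac12\partial_t\norm r^2+\gamma\norm{\Delta r}^2=-(\gamma-\tilde\gamma)\ip{\Delta\psi,\Delta r}-\sigma\ip{\theta,\Delta r}+3\sigma\int c^2\nabla c\cdot(\nabla\psi-\nabla c).
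\]
Apply Young's inequality to the first two terms on the right. In the last, use $\nabla c\cdot(\nabla\psi-\nabla c)\le\frac14|\nabla\psi|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:galerkin}]
The flows $\Phi^\sigma$ are global, since solutions of \eqref{e:ode} also obey \eqref{e:growth}. Fix $\rho$, let $n$ be large, and put $s=T/n$. First realize $P$. Then repeat the following $n$ times: rest for time $s$, and realize $e^{sJ}P$. Each realization is given by Theorem~\ref{t:univ} with $\eta=s^2$. The total duration is $T+O(s)$, so by \eqref{e:growth} all solutions with $\norm f\le\rho$ stay in a ball independent of $n$. We use this ball in Theorem~\ref{t:univ}. The constants below do not depend on $n$ or $f$.

Let $t_0,\dots,t_n$ be the times at which the realizations end, and let $z_j=P\theta(t_j)$. Then $\norm{\theta(t_j)-z_j}\le s^2$ and $\norm{z_0-Pf}\le s^2$. On the rest interval $[t_j,t_j+s]$ apply Lemma~\ref{l:rel} with $\psi\equiv z_j$ and $\tilde\gamma=0$. It gives
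\[
\sup\norm r^2+\int_{t_j}^{t_j+s}\norm{\Delta r}^2\,dt\le Cs .
\]
Moving all derivatives onto a smooth basis of $V$, and using $H^2\subset L^\infty$, we find
\[
\norm{P\mathcal N_\sigma(\theta)-P\mathcal N_\sigma(z_j)}\le C\bigl(\norm r+\norm r_{L^3}^3\bigr)\le C\bigl(\norm r+\norm r^2\norm{\Delta r}\bigr).
\]
The time integral of the right side is $O(s^{3/2})$. Hence
\[
z_{j+1}=z_j+s\bigl(Jz_j+P\mathcal N_\sigma(z_j)\bigr)+O(s^{3/2}).
\]
This is Euler's scheme for \eqref{e:ode}, and the discrete Gronwall inequality gives $\norm{z_n-\Phi^\sigma_TPf}=O(s^{1/2})$.
\end{proof}

\subsection{The two-mode system (Lemma~\ref{l:zeno})}

The mode $h$ is a truncated logarithm, as in Moser's example \cite{Moser}. The mode $w$ is supported on the plateau at its top.

\begin{proof}[Proof of Lemma~\ref{l:zeno}]
Let $R>0$ be small and put $\gamma_*=\gamma R^{d-2}/b^2$. This agrees with \eqref{e:delta} when $d=2$, and tends to $0$ with $R$ when $d=3$. So for small $R$ we have, in both dimensions, $\gamma_*\le\frac18$ and $\delta\ge K_0(\gamma_*/|\ln\gamma_*|)^{1/3}$. Set
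\[
n=\bigl\lfloor\tfrac13\log_2(1/\gamma_*)\bigr\rfloor\ge1,\qquad\eps=\gamma_*^{1/3}n^{-5/6}\le2^{-n},\qquad\ell=\eps R .
\]
Implicit constants in this proof depend only on $\rho/b$.

Fix $\zeta\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. Let $h$ be the function $\sum_{j=0}^{n-1}\zeta(2^jx/R)$ with its mean removed, normalized in $L^2(\T^d)$. The sum has $L^2$ norm $\asymp R^{d/2}$ and mean $O(R^d)$, and the gradients of its terms are supported in non-overlapping annuli. So for small $R$ the function $h$ equals a constant $H\asymp nR^{-d/2}$ on $B_\ell$, and
\[
\norm h_{L^\infty}\lesssim nR^{-d/2},\qquad\norm{\nabla h}^2\lesssim nR^{-2},\qquad\norm{\Delta h}^2\lesssim4^nR^{-4}.
\]
Fix $w_0\in C_c^\infty(B_1)$, odd in $x_1$ and of unit norm, and let $w=\ell^{-d/2}w_0(x/\ell)$. Then $h$ and $w$ are orthonormal with mean zero. Let $V$ be their span, let $\Gamma=\gamma\norm{\Delta w}^2\asymp\gamma\ell^{-4}$, and define $Jh=\Gamma w$, $Jw=-\Gamma h$.

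Since $h$ is constant on the support of $w$, equation \eqref{e:ode} for $z=z_1h+z_2w$ is
\[
\dot z_1=-\Gamma z_2-D_1z_1,\qquad\dot z_2=\Gamma z_1-D_2z_2,
\]
where
\begin{align*}
D_1&=\gamma\norm{\Delta h}^2+\sigma\int\bigl(3(\bar c+z_1h)^2-1\bigr)|\nabla h|^2,\\
D_2&=\Gamma+\sigma\int\bigl(3(\bar c+z_1H+z_2w)^2-1\bigr)|\nabla w|^2 .
\end{align*}
By oddness $\int w|\nabla w|^2=0$. So for $\sigma=1$, $b/2\le z_1\le2\rho$ and $R$ small we have $|D_1|\le D_-$ and $D_2\ge D_+$, with
\[
D_-\asymp\gamma4^nR^{-4}+b^2n^3R^{-d-2},\qquad D_+\asymp b^2n^2R^{-d}\ell^{-2}.
\]
For $\sigma=0$ the constant $D_1$ also lies in $[0,D_-]$. Our choice of $n$ and $\eps$ gives
\begin{equation}\label{e:ratios}
\frac\Gamma{D_+}+\frac{D_-}\Gamma\lesssim\frac{\gamma_*}{\eps^2n^2}+4^n\eps^4+\frac{n^3\eps^4}{\gamma_*}\lesssim\Bigl(\frac{\gamma_*}{n}\Bigr)^{1/3}\lesssim\frac\delta{K_0}.
\end{equation}
Let $T=4\pi/(3\sqrt3\,\Gamma)$. Then $T\lesssim R^4/\gamma$, which is as small as we wish.

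Let $\sigma=0$ and $z(0)=h$. If $D_1$ were zero, then $z_1$ would equal $\frac2{\sqrt3}e^{-\Gamma t/2}\cos(\frac{\sqrt3}2\Gamma t-\frac\pi6)$, which vanishes at $t=T$. The systems with and without $D_1$ are both contractive, so Duhamel's formula gives $|z_1(T)|\le D_-T$. By \eqref{e:ratios} this is at most $\delta$ if $K_0$ is large.

Now let $\sigma=1$ and $z(0)=yh$ with $y\in[b,\rho]$. While $z_1$ remains in $[b/2,2\rho]$, the second equation gives $|z_2|\le2\rho\Gamma/D_+$. The first then gives, for $t\le T$,
\[
|z_1(t)-y|\le2\rho T\bigl(\Gamma^2/D_++D_-\bigr)\le\delta b,
\]
again by \eqref{e:ratios} with $K_0$ large. As $\delta b\le b/4$, the coordinate $z_1$ does not leave $[b/2,2\rho]$ before time $T$.
\end{proof}

\section{Solution operators of the advection-hyperdiffusion equation (Theorem~\ref{t:univ})}\label{s:univ}

Let $\mathcal U$ be the group of operators $f\mapsto f\circ X^{-1}$, where $X$ is the time-one flow map of a protocol of duration one. Let $\mathcal G$ be the semigroup generated by $\mathcal U$ and the operators $e^{-t\Delta^2}$, $t>0$. Its elements are contractions of $L^2$ that preserve the mean, and they act componentwise on vector-valued functions. The \emph{law} of a function on the torus is the image of Lebesgue measure under it. We use the following two results.

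\begin{lemma}\label{l:rearr}
If $f,g\in L^2(\T^d;\R^k)$ have the same law, then $g$ lies in the $L^2$ closure of $\mathcal Uf$.
\end{lemma}

\begin{proposition}\label{p:dense}
If $L$ is a linear contraction of $\dot L^2$ and $f=(f_1,\dots,f_k)\in(\dot L^2)^k$, then $Lf$ lies in the $L^2$ closure of $\mathcal Gf$.
\end{proposition}

Lemma~\ref{l:rearr} is essentially contained in \cite{BrG}, and is proved in Appendix~\ref{s:app}. We give the proof of Proposition~\ref{p:dense} after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{t:univ}]
Call a linear contraction $L$ of $\dot L^2$ \emph{admissible} if, for every finite set $\mathcal F\subset\dot L^2$ and all $\rho,\eta>0$, some protocol of duration less than $\eta$ satisfies
\[
\norm{\Theta^\sigma f-L\psi}\le\norm{f-\psi}+\eta
\]
for $\sigma=0,1$, all $\psi\in\mathcal F$, and all $f\in\dot H^2$ with $\norm f\le\rho$. By density it suffices to check this when $\mathcal F$ consists of smooth functions. Admissible operators are closed under strong limits and, by \eqref{e:growth}, under composition.

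Elements of $\mathcal U$ are admissible. Indeed, replace the defining protocol $v$ by $Av(At,x)$, and apply Lemma~\ref{l:rel} with $\tilde\gamma=0$. The right side in that lemma is bounded uniformly in $A$, and the duration is $1/A$.

Next we show that $e^{-t\Delta^2}$ is admissible. Write $E_n\psi(x)=\psi(nx)$, and rest for time $t/(\gamma n^4)$. In this time the linear equation takes $E_n\psi$ to $E_ne^{-t\Delta^2}\psi$, with gradient $O(n)$. So Lemma~\ref{l:rel} with $\tilde\gamma=\gamma$ gives
\[
\norm{\Theta^\sigma f-E_ne^{-t\Delta^2}\psi}\le\norm{f-E_n\psi}+O(1/n).
\]
Fix $n$ large. The operator $E_n$ preserves joint laws. By Lemma~\ref{l:rearr} there are $U,U'\in\mathcal U$ that make $U\psi-E_n\psi$ and $U'E_ne^{-t\Delta^2}\psi-e^{-t\Delta^2}\psi$ as small as we like for all $\psi\in\mathcal F$. Precede the rest by a protocol for $U$, and follow it by one for $U'$.

Thus all of $\mathcal G$ is admissible. By Proposition~\ref{p:dense}, so is every linear contraction.

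Finally let $L$ have finite rank, and consider all data $f\in\dot H^2$ with $\norm f\le\rho$, where we may assume $\rho\ge1$. Begin by resting for a time $s\le1$. By \eqref{e:energy}, the integral $\int_0^1(\norm{\Delta\theta}^2+\sigma\norm{\nabla(c^2)}^2)\,dt$ is bounded uniformly in $f$. For smooth $\chi$ we have $|\partial_t\ip{\theta,\chi}|\le C_\chi(1+\sigma\norm{\nabla(c^2)})$, so $|\ip{\theta(s)-f,\chi}|\le C_\chi\sqrt s$. Since $L$ has finite rank and smooth functions are dense, we can fix $s<\eta$ with $\norm{L(\theta(s)-f)}\le\eta$ for all such $f$.

The functions $\theta(s)$ form a bounded set in $H^1$. For $\sigma=0$ this is clear. For $\sigma=1$ we have $\norm{\Delta\theta}^2\le C/s$ at some time in $(0,s)$. This bounds the free energy $\int\frac14(c^2-1)^2+\frac\gamma2|\nabla c|^2$ at that time, and the free energy is nonincreasing when $u=0$. Hence the functions $\theta(s)$ have a finite $\eta$-net $\mathcal F$ in $\dot L^2$. Follow the rest by the protocol given by the admissibility of $L$ for this net. The total duration is less than $2\eta$, and the final state is within $4\eta$ of $Lf$ for both values of $\sigma$. As $\eta$ is arbitrary, the theorem follows.
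\end{proof}

\subsection{Monotone integrals of the biharmonic heat flow}

\begin{lemma}\label{l:liouville}
Let $F\in C^\infty(\R)$. Suppose that $\int F'(\vartheta)\vartheta''''\,dx\ge0$, the integral being over a period, for every smooth periodic function $\vartheta$. Then $F$ is a convex polynomial of degree at most two.
\end{lemma}

By scaling, it is enough to assume the hypothesis for period one.

\begin{proof}
Let $a=F''$. Integrating by parts, the hypothesis becomes
\begin{equation}\label{e:form}
\int\bigl(a(\vartheta)(\vartheta'')^2+a'(\vartheta)(\vartheta')^2\vartheta''\bigr)\,dx\ge0 .
\end{equation}
Taking $\vartheta=y+\eps\cos x$ and letting $\eps\to0$ shows that $a\ge0$. Adding $y^2/2$ to $F$ preserves \eqref{e:form}, so we may assume $a\ge1$.

For $R>0$ let $\vartheta=R\sin\varphi$, where $\varphi'=R^{-1}a(R\sin\varphi)^{-1/3}$. Then $\vartheta$ is smooth and periodic, and crosses $[-R,R]$ twice in each period. It satisfies $\vartheta'=\pm p(\vartheta)$ and $\vartheta''=(pp')(\vartheta)$, where
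\[
p=a^{-1/3}q,\qquad q(y)=(1-y^2/R^2)^{1/2}.
\]
Put $b=a'/a$, so that $p'=a^{-1/3}(q'-bq/3)$. The substitution $y=\vartheta(x)$ in \eqref{e:form} and Young's inequality give
\begin{align*}
0\le\int_{-R}^R\bigl(ap(p')^2+a'p^2p'\bigr)\,dy&=\int_{-R}^R\Bigl(q(q')^2+\tfrac13bq^2q'-\tfrac29b^2q^3\Bigr)dy\\
&\le\int_{-R}^R\Bigl(\tfrac54q(q')^2-\tfrac19b^2q^3\Bigr)dy .
\end{align*}
Since $\int_{-R}^Rq(q')^2\,dy=\pi/(2R)$, letting $R\to\infty$ yields $b\equiv0$.
\end{proof}

\subsection{Transitions between laws (Proposition~\ref{p:dense})}

All laws below are probability measures on $\R^k$ with finite second moments. Write $m\rightsquigarrow m'$ if there are $f,g\in L^2(\T^d;\R^k)$, with laws $m$ and $m'$, such that $g\in\overline{\mathcal Gf}$. By Lemma~\ref{l:rearr} this then holds for all $f,g$ with these laws, and the relation is transitive.

The relation is also \emph{closed}. Suppose $m_n\rightsquigarrow m_n'$, and that $m_n\to m$ and $m_n'\to m'$ weakly and with convergence of second moments. Skorokhod's theorem gives functions with these laws such that $f_n\to f$ and $g_n\to g$ almost everywhere, and hence in $L^2$. As $\mathcal G$ consists of contractions, $m\rightsquigarrow m'$.

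Let $p\colon\T\to\R^k$ be a trigonometric polynomial, and write $p_t=e^{-t\partial_x^4}p$. For $t>0$ and a probability density $\varphi\in C_c^\infty(\R^k)$, we call
\[
\alpha=\law(p)*\varphi,\qquad\alpha'=\law(p_t)*\varphi
\]
an \emph{elementary pair}. We identify absolutely continuous measures with their densities.

\begin{lemma}\label{l:move}
If $(\alpha,\alpha')$ is an elementary pair, $\eps>0$ and $m\ge\eps\alpha$, then $m\rightsquigarrow m+\eps(\alpha'-\alpha)$.
\end{lemma}

\begin{proof}
Let $E\subset\T$ be an interval of length $\eps$. Choose $g\in L^2(\T;\R^k)$ that maps Lebesgue measure on $E$ to $\eps\varphi$, and Lebesgue measure on $\T\setminus E$ to $m-\eps\alpha$. Put
\[
f_{n,s}(x)=g(x_2)+\mathbf 1_E(x_2)\,p_s(nx_1).
\]
For every $n$, the law of $f_{n,0}$ is $m$ and that of $f_{n,t}$ is $m+\eps(\alpha'-\alpha)$. At the frequency $(jn,l)$ the symbol of $e^{-tn^{-4}\Delta^2}$ is $\exp(-t(2\pi)^4(j^2+l^2/n^2)^2)$, which tends to $e^{-t(2\pi j)^4}$. By Plancherel's theorem and dominated convergence, $\norm{e^{-tn^{-4}\Delta^2}f_{n,0}-f_{n,t}}\to0$. The claim follows because the relation is closed.
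\end{proof}

Let $\mathcal Y=L^1(\R^k,(1+|y|^2)\,dy)$. Let $\mathcal C\subset\mathcal Y$ be the convex cone generated by the differences $\alpha'-\alpha$ of elementary pairs.

\begin{lemma}\label{l:cone}
Suppose that $\xi\in\mathcal Y$ satisfies $\int\xi=0$ and $\int y\,\xi=0$, and that the matrix $\int y\otimes y\,\xi$ is negative semidefinite. Then $\xi\in\overline{\mathcal C}$.
\end{lemma}

\begin{proof}
If not, the Hahn--Banach theorem gives a measurable $F$ with $|F|\le C(1+|y|^2)$, such that $\int F\xi>0$ and $\int F\alpha'\le\int F\alpha$ for all elementary pairs. The function $F_\varphi(y)=\int F(y+y')\varphi(y')\,dy'$ is smooth, and $\int_\T F_\varphi(p_t)\le\int_\T F_\varphi(p)$. Differentiating at $t=0$ gives
\[
\int_\T\nabla F_\varphi(p)\cdot p''''\,dx\ge0
\]
for trigonometric polynomials $p$, and by density for all smooth $p$.

Take $p$ with values in a line. Lemma~\ref{l:liouville} shows that $F_\varphi$ is a convex quadratic on every line. So its third derivative vanishes, and it is a convex quadratic polynomial on $\R^k$. The assumptions on $\xi$ then give $\int F_\varphi\xi\le0$. Letting $\varphi$ run through a standard approximate identity, dominated convergence gives $\int F\xi\le0$, a contradiction.
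\end{proof}

Lemma~\ref{l:move} applies only if the current law has mass where $\alpha$ does. To guarantee this we add a small reservoir, which disappears in the limit.

\begin{proof}[Proof of Proposition~\ref{p:dense}]
We must show that $\law(f)\rightsquigarrow\law(Lf)$. Fix $\eta>0$ and a smooth probability density $\varphi$ supported in $B_\eta$. Put $m=\law(f)*\varphi$ and $m'=\law(Lf)*\varphi$. Both $f$ and $Lf$ have mean zero, and $\norm{v\cdot Lf}\le\norm{v\cdot f}$ for all $v\in\R^k$. So Lemma~\ref{l:cone} applies to $m'-m$. It provides finitely many elementary pairs and weights $a_i>0$ with
\[
\sum_ia_i(\alpha_i'-\alpha_i)=m'-m+r,\qquad\norm r_{\mathcal Y}<\eta .
\]
Choose $N$ so large that $\omega=|r|+\frac1N\sum_ia_i\alpha_i$ has $\norm\omega_{\mathcal Y}<\eta$. For $0\le j\le N$ define
\[
m_j=\Bigl(1-\frac jN\Bigr)m+\frac jN(m'+r)+\omega .
\]
Since $\int r=0$, all the $m_j$ have the same mass $Z=1+\int\omega$. Moreover
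\[
m_j\ge\frac1N\sum_ia_i\alpha_i\qquad\text{and}\qquad m_{j+1}=m_j+\frac1N\sum_ia_i(\alpha_i'-\alpha_i).
\]
Applying Lemma~\ref{l:move} once for each $i$ gives $m_j/Z\rightsquigarrow m_{j+1}/Z$. Hence
\[
(m+\omega)/Z\rightsquigarrow(m'+r+\omega)/Z .
\]
As $\eta\to0$ the two sides converge to $\law(f)$ and $\law(Lf)$, weakly and with second moments. Since the relation is closed, the proof is complete.
\end{proof}

\appendix
\section{Rearrangement by smooth flows}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:rearr}]
Elements of $\mathcal U$ are isometries, so we may replace $f$ and $g$ by approximations in $L^2$. Composing both with the same finite-valued map, we may assume that they take finitely many values. Next approximate their level sets by unions of cubes of a fine grid, and adjust a small fraction of the cubes so that the counts match. We may then assume that $f$ and $g$ are constant on the cubes and differ by a permutation of them. Every permutation is a product of transpositions of cubes that share a face. So it suffices to exchange two such cubes, up to a set of arbitrarily small measure, with a flow that vanishes outside them.

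Choose coordinates in which the two cubes form the box $|x_1|<2l$, $|x_j|<l$ for $j\ge2$. Let $H=(x_1/2l)^{2p}+(x_2/l)^{2p}$. For $0<s<1$ the curve $H=s$ is a closed orbit of $\nabla^\perp H$, whose period $\Pi(s)$ is smooth in $s$. Since $H$ is even, half a period sends $(x_1,x_2)$ to $(-x_1,-x_2)$. Let $\chi$ be a smooth cutoff, depending on $H$ and (if $d=3$) on $x_3$, supported where $0<H<1$ and $|x_3|<l$. The field $\frac12\chi\,\Pi(H)\nabla^\perp H$ is smooth and divergence free, and its time-one map is this half turn wherever $\chi=1$. For $p$ large and a suitable $\chi$, that set fills as much of the box as we like. Reparametrizing time turns the field into a protocol.
\end{proof}

\end{document}
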